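\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{TEO}{Theorem}[section]
\newtheorem{PROP}[TEO]{Proposition}
\newtheorem{LEM}[TEO]{Lemma}
\newtheorem{COR}[TEO]{Corollary}
\theoremstyle{definition}
\newtheorem{DEF}[TEO]{Definition}
\newtheorem{EX}[TEO]{Example}
\newtheorem{REM}[TEO]{Remark}

\newcommand\Oh{{\mathcal O}}
\newcommand\sA{{\mathcal A}}
\newcommand\sE{{\mathcal E}}
\newcommand\sG{{\mathcal G}}
\newcommand\sI{{\mathcal I}}
\newcommand\sK{{\mathcal K}}
\newcommand\sL{{\mathcal L}}
\newcommand\sQ{{\mathcal Q}}
\newcommand\om{\omega}
\newcommand\proj{\mathbb P}
\newcommand\red{\mathrm{red}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\length}{length}

\begin{document}

\title{The canonical ring of a Gorenstein curve:\\ generators and relations}
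\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $C$ be a projective Gorenstein curve, possibly reducible and non reduced, which is not honestly hyperelliptic. We prove that its canonical ring is generated in degree 1 if $C$ is 4-connected, or if $C$ is 3-connected and planar at its generic points. The result is sharp: it fails for a 3-connected curve of genus 10 on a smooth threefold. We also prove Petri's Theorem for generically planar 4-connected curves, and we determine which reduced 3-connected canonical curves have ideal generated by quadrics.

\medskip\noindent
{\bf Keywords:} Gorenstein curve, canonical ring, Noether's theorem, Petri's theorem

\medskip\noindent
{\bf Mathematics Subject Classification (2020):} 14H20, 14H51, 13D02
\end{abstract}

\section{Introduction}

Let $C$ be a projective Gorenstein curve of arithmetic genus $g\geq 3$ over an algebraically closed field, and let
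$$R(C,\om_C)=\bigoplus_{n\geq 0}H^0(C,\om_C^{\otimes n})$$
be its canonical ring. Suppose that $C$ is not honestly hyperelliptic.

Our main result is Theorem \ref{noether}: \emph{$R(C,\om_C)$ is generated in degree 1 if $C$ is 4-connected, or if $C$ is 3-connected and generically planar} (see Definition \ref{def}). In the first case the singularities and the nilpotent structure of $C$ are arbitrary. The second case includes every 3-connected divisor on a normal surface which is Gorenstein as a curve. Curves of this kind occur as fibres of surface fibrations with singular total space, and their canonical rings control the relative canonical algebra.

The closest earlier result is due to Franciosi and Tenni \cite[Thm.~3.3]{FT}. They proved Noether's Theorem for 3-connected curves which lie on a smooth surface or are reduced with planar singularities. As far as we know, theirs is the most general statement available for non reduced curves. Schreyer \cite{Sch} treated canonical curves with a simple $(g-2)$-secant, Bayer and Eisenbud treated graph curves and rational ribbons \cite{BE1,BE2}, and Ballico and Brannetti \cite{BB} treated further reduced curves. For integral curves, Gorenstein or not, see \cite{KM,CFM,GM}.

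Our second result, Theorem \ref{petri}, concerns the relations. Let $C$ be generically planar and 4-connected, with $g\geq 4$. Then \emph{the ideal of the canonical model is generated by quadrics, unless $C$ lies on an integral surface of degree $g-2$}. Such a surface is a rational normal scroll or the Veronese surface, so the exceptions are the analogues of trigonal curves and plane quintics. The theorem also allows $C$ to contain lines meeting the rest of the curve in three points. It leads to a necessary and sufficient condition for all reduced 3-connected Gorenstein curves, in particular for stable ones (Corollary \ref{reduced}). Petri's Theorem has been studied for integral curves and curves with a simple $(g-2)$-secant \cite{Sch,FGMS}, in genus 5 \cite{Te}, and for certain classes of stable curves \cite{Do,Fr}.

The proof in \cite{FT} rests on the Clifford Theorem of \cite{FTcliff}, which needs planar singularities. We work instead with the Koszul classes dual to a missing generator or relation. We view them as alternating operations on $H^0(C,\om_C)$, which we call brackets. Connectedness prevents a bracket from vanishing on a subcurve. For generically planar curves this comes from Green's Linear Syzygy Theorem \cite{Gr2}; for the others we prove a Clifford type inequality by a variant of Hopf's lemma. On the other hand, a bracket induces an endomorphism on a linear section of $C$. An endomorphism of minimal rank yields either a bracket vanishing on a subcurve or one of the classical exceptions.

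Several ingredients are borrowed. Describing high linear syzygies by skew matrices is standard, see \cite{Koh}. The algebra of endomorphisms in Section \ref{sec:petri} is Harrison's centre of a cubic form \cite{Ha}; its relation with the cubic generators of the apolar ideal is due to Kleppe and to Buczy\'nska, Buczy\'nski, Kleppe and Teitler, see \cite{BBKT}. Lemma \ref{minrank} was suggested by the linear version of Kneser's addition theorem \cite{HLX}.

We end with the role of connectedness. Catanese, Franciosi, Hulek and Reid \cite[Thm.~3.6]{CFHR} proved that $\om_C$ is very ample on every 3-connected Gorenstein curve which is not honestly hyperelliptic. It is natural to expect Noether's Theorem in the same generality, but this is false. Example \ref{threefold} is a 3-connected local complete intersection curve on a smooth threefold whose canonical ring is not generated in degree 1. Moreover, the definition of $m$-connectedness in \cite{CFHR} tests only generically Gorenstein subcurves, while ours tests all subcurves. The two agree for generically planar curves. Example \ref{weak} shows that in general no value of $m$ suffices with the weaker definition. One case of Petri's Theorem for generically planar 3-connected curves is left open, see Remark \ref{open}.

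\section{Notation and preliminary results}

The ground field $k$ is algebraically closed, of any characteristic. A curve is a projective Cohen--Macaulay scheme of pure dimension 1. Throughout, $C$ is a Gorenstein curve with $g=p_a(C)\geq 3$, and we put $V=H^0(C,\om_C)$ and $R=R(C,\om_C)$. Components of $C$ carry the reduced structure. A subcurve is a closed subscheme which is a curve or is empty. It is \emph{proper} if it is neither empty nor $C$.

Let $F_B$ be the total ring of fractions of a subcurve $B$, and let $F=F_C$. Subcurves correspond bijectively to ideals of the Artinian Gorenstein ring $F$. The annihilator of $\sI_B$ defines the \emph{residual} subcurve $B'$. We have $B''=B$ and an exact sequence
$$0\to\om_B\to\om_C\to{\om_C}_{|B'}\to 0 .$$
Thus $W_B=H^0(B,\om_B)\subset V$ is the space of sections vanishing on $B'$. We put $h_B=\dim W_B=h^1(\Oh_B)$. The \emph{support} of a subset of $V$ is the subcurve defined by its annihilator, that is, the smallest $B$ such that $W_B$ contains it.

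For a finite $F$-module $N$ set $\deg N=\sum_\Gamma \length(N_\Gamma)\deg{\om_C}_{|\Gamma}$, the sum being over the components. The submodules of $\om_C\otimes F$ are exactly the modules $\Omega_B=\om_B\otimes F$, and $\Omega_B$ is Matlis dual to $F_B$. We write $\deg B=\deg{\om_C}_{|B}=\deg F_B=\deg\Omega_B$, so that $\deg B+\deg B'=2g-2$. Finally we set
\begin{equation}\label{product}
B\cdot B'=\deg B-(2p_a(B)-2)=\chi(\Oh_B)+\chi(\Oh_{B'})-\chi(\Oh_C).
\end{equation}
On a smooth surface this is the intersection number of $B$ and $C-B$.

\begin{DEF}\label{def}
The curve $C$ is
\begin{enumerate}
\item[(i)] \emph{$m$-connected} if $B\cdot B'\geq m$ for every proper subcurve $B$;
\item[(ii)] \emph{essentially 4-connected} if it is 3-connected and $B\cdot B'\geq 4$ whenever $\deg B\geq 2$ and $\deg B'\geq 2$;
\item[(iii)] \emph{generically planar} if its local rings at the generic points have principal maximal ideals;
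\item[(iv)] \emph{honestly hyperelliptic} if it admits a finite morphism of degree 2 to $\proj^1$.
\end{enumerate}
\end{DEF}

Reduced curves and divisors on normal surfaces are generically planar. A generically planar curve has finitely many subcurves, all generically Gorenstein.

We use the following two results.

\begin{TEO}[{\cite[Thm.~3.3]{CFHR}}]\label{free}
If $C$ is 2-connected, then $h^0(\Oh_C)=1$ and $\om_C$ is globally generated.
\end{TEO}

For a graded $\Sym V$-module $M$ write $\sK_{p,q}(M)=\Tor_p^{\Sym V}(M,k)_{p+q}$.

\begin{TEO}[Green \cite{Gr2}; see {\cite[Thm.~7.1]{Ei}}]\label{green}
Let $M$ be a finitely generated graded $\Sym V$-module with $M_0\neq 0$ and $M_i=0$ for $i<0$. Let $\mathcal R\subset V\otimes M_0$ be the affine cone of the tensors $a\otimes w$ with $aw=0$. If $\sK_{p,0}(M)\neq 0$, then $p\leq\max\{\dim M_0-1,\ \dim\mathcal R\}$.
\end{TEO}

In the rest of this section $C$ is 3-connected.

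\begin{LEM}\label{hB}
A proper subcurve $B$ satisfies $2h_B\leq\deg B-1$. If $B\cdot B'\geq 4$, then $2h_B\leq \deg B-2$. In particular $\om_C$ is ample.
\end{LEM}

\begin{proof}
Put $\epsilon(B)=\deg B-2h_B=B\cdot B'-2h^0(\Oh_B)$. Both inequalities are clear if $h^0(\Oh_B)=1$. Otherwise $H^0(\Oh_B)$ contains a zero divisor $f\neq 0$. Then $f\Oh_B\cong\Oh_{B_1}$, and $\Oh_B/f\Oh_B$ modulo its finite length part is $\Oh_{B_2}$, for nonempty subcurves $B_1,B_2\subsetneq B$. We have $\deg B=\deg B_1+\deg B_2$ and $h_B\leq h_{B_1}+h_{B_2}$. By induction on the length of $F_B$ we get $\epsilon(B)\geq\epsilon(B_1)+\epsilon(B_2)\geq 2$.
\end{proof}

A \emph{regular pair} is a pair $x,y\in V$ with no common zero. It defines a finite flat morphism $C\to\proj^1$, so $R$ is a free $k[x,y]$-module. Since $h^0(\Oh_C)=1$, negative powers of $\om_C$ have no sections, and Serre duality shows that $R(1)$ is the canonical module of $R$. Hence $A=R/(x,y)$ is an Artinian Gorenstein ring with Hilbert function $1,g-2,g-2,1$. The groups $\sK_{p,q}=\sK_{p,q}(R)$ satisfy $\sK_{p,q}^*\cong\sK_{g-2-p,\,3-q}$ (cf.\ \cite{Gr1}). Also $\sK_{p,0}=0$ for $p>0$ and $\sK_{p,q}=0$ for $q>3$. Therefore:
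\begin{itemize}
\item $R$ is generated in degree 1 if and only if $\sK_{g-2,1}=0$;
\item if this holds and $g\geq 4$, then the kernel of $\Sym V\to R$ is generated by quadrics and cubics, and quadrics suffice if and only if $\sK_{g-3,1}=0$.
\end{itemize}

\begin{DEF}
An \emph{$s$-bracket} is an alternating multilinear map $\gamma\colon V^s\to V$ such that
\begin{equation}\label{cycle}
\sum_{i=0}^s(-1)^i\,a_i\,\gamma(a_0,\dots,\widehat{a_i},\dots,a_s)=0\quad\text{in }R_2
\end{equation}
for all $a_0,\dots,a_s\in V$. It is \emph{trivial} if there is an alternating $(s-1)$-form $\sigma$ with $\gamma(a_1,\dots,a_s)=\sum_i(-1)^{i-1}\sigma(a_1,\dots,\widehat{a_i},\dots,a_s)\,a_i$. Two brackets are \emph{equivalent} if their difference is trivial.
\end{DEF}

Under $\bigwedge^{g-s}V\cong\bigwedge^sV^*$, brackets are the Koszul cycles and trivial brackets are the boundaries. So $\sK_{g-s,1}$ is the space of equivalence classes of $s$-brackets.

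Let $U$ be a finite dimensional subspace of a commutative $k$-algebra, with $1\in U$. We define
$$Z(U)=\{T\in\End(U/k)\ :\ a\,Tb-b\,Ta\in U\ \text{ for all }a,b\in U\}.$$
The condition does not depend on the representatives of $Ta$ and $Tb$, and $Z(U)$ contains the scalars.

\begin{LEM}\label{ident}
Let $x,y$ be a regular pair and let $H\subset C$ be the zero scheme of $x$.
\begin{enumerate}
\item[(i)] Let $U_x=x^{-1}V\subset F$, so that $U_x/k=V/kx$. Then $\gamma\mapsto\gamma(x,\cdot)$ maps the 2-brackets onto $Z(U_x)$ and induces an isomorphism $\sK_{g-2,1}\cong Z(U_x)/k$.
\item[(ii)] Let $U_{x,y}=y^{-1}V_{|H}\subset H^0(\Oh_H)$, so that $U_{x,y}/k=A_1$. Then
$$Z(U_{x,y})=\{T\in\End(A_1)\ :\ a\,Tb=b\,Ta\text{ in }A_2\text{ for all }a,b\in A_1\}.$$
The map $\gamma\mapsto\gamma(x,y,\cdot)$ sends the 3-brackets onto this space and induces an isomorphism $\sK_{g-3,1}\cong Z(U_{x,y})/k$.
\end{enumerate}
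\end{LEM}

\begin{proof}
Reduction modulo a linear non zero divisor $x$ does not change Koszul cohomology. The isomorphism is induced by $\bigwedge^pV\to\bigwedge^p(V/kx)$, which in terms of brackets is, up to sign, insertion of $x$. Hence $\sK_{g-2,1}$ and $\sK_{g-3,1}$ are the spaces of 1-brackets of $R/(x)$ and of $A$ respectively, modulo scalars. Trivial brackets map onto the scalars. To identify the 1-brackets with the spaces in the statement, divide by $x^2$ in (i). In (ii) divide by $y^2$, noting that the kernel of the restriction of $R_2$ to $H$ is $xV$.
\end{proof}

\begin{LEM}\label{restr}
Let $x,y$ be a regular pair and let $E$ be a subcurve with $h^0(\Oh_E)=1$. Let $\gamma$ be a 2-bracket with $\gamma(x,a)_{|E}\in kx$ for all $a$, or a 3-bracket with $\gamma(x,y,a)_{|E}\in\langle x,y\rangle$ for all $a$. Then $\gamma$ is equivalent to a bracket whose values vanish on $E$.
\end{LEM}

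\begin{proof}
The pair $x,y$ remains regular on $E$. Subtracting a trivial bracket, we may assume that $\gamma(x,\cdot)$, respectively $\gamma(x,y,\cdot)$, vanishes on $E$. In the first case (\ref{cycle}) gives $x\gamma(a,b)=0$ on $E$, and we are done.

In the second case it gives $x\gamma(y,a,b)=y\gamma(x,a,b)$ on $E$. Hence $\gamma(x,a,b)=\sigma(a,b)x$ on $E$, where $\sigma$ is an alternating form with values in $H^0(\Oh_E)=k$ and $\sigma(x,\cdot)=0$. After subtracting the trivial bracket of $\sigma$, we have $\gamma(x,\cdot,\cdot)=0$ on $E$. Then (\ref{cycle}) gives $x\gamma(a,b,c)=0$ on $E$.
\end{proof}

\begin{LEM}\label{planar}
Let $C$ be generically planar, and let $\gamma$ be an $s$-bracket with values in $W_B$. Then $\gamma=0$ in each of the following cases:
\begin{enumerate}
\item[(i)] $s=2$ and $B\neq C$;
\item[(ii)] $s=3$, $g\geq 4$, $C$ is essentially 4-connected and $\deg B'\geq 2$.
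\end{enumerate}
\end{LEM}

\begin{proof}
We may assume $W_B\neq 0$. The bracket is an element of $\sK_{g-s,0}(M)$, where $M=\bigoplus_{n\geq 0}H^0(\om_B\otimes\om_C^{\otimes n})$. Lemma \ref{hB} gives $\dim M_0=h_B\leq g-s$.

Suppose that $aw=0$ with $a\in V$ and $w\in W_B$ both nonzero, and let $D$ be the support of $w$. Then $a\in W_{D'}$. So $h_D$ and $h_{D'}$ are positive, and $\deg D,\deg D'\geq 3$ by Lemma \ref{hB}. In case (ii) this forces $D\cdot D'\geq 4$. In both cases the same lemma gives $h_D+h_{D'}\leq g-s$. The decomposable tensors in $W_{D'}\otimes W_D$ thus form a cone of dimension at most $g-s-1$. There are finitely many $D$, so $\dim\mathcal R\leq g-s-1$. By Theorem \ref{green}, $\sK_{g-s,0}(M)=0$.
\end{proof}

The last lemma of this section is linear algebra. It is used in the proofs of both theorems.

\begin{LEM}\label{minrank}
Assume $Z(U)\neq k$, and let $T$ have minimal rank $\rho$ among the nonzero elements of $Z(U)$. Let $N\subset U$ be the preimage of $\ker T$, and lift $T$ to a map $T\colon U\to U$ with kernel $N$. Then $\dim N\geq 2$ and $N\cdot T(U)\subset U$. There is a linear form $\alpha$ on $N$ such that
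$$q\,Ta\equiv\alpha(q)\,a\pmod N\qquad\text{for all }q\in N,\ a\in U.$$
If $\rho\geq 2$ or $\alpha=0$, then $N_0=\ker\alpha$ is stable under multiplication by $T(U)$.
\end{LEM}

\begin{proof}
Subtracting an eigenvalue from a non scalar element of $Z(U)$ shows that $\rho<\dim U/k$. So $\dim N\geq 2$. For $q\in N$ we have $q\,Ta=q\,Ta-a\,Tq\in U$. Let $L_q$ be the endomorphism $a\mapsto q\,Ta$ of $U/N$. Since $T\in Z(U)$,
$$b\,T(L_qa)\equiv q\,Ta\,Tb\pmod U .$$
The right hand side is symmetric in $a$ and $b$, so $T\circ L_q\in Z(U)$. If $\alpha(q)$ is an eigenvalue of $L_q$, then $T\circ(L_q-\alpha(q))\in Z(U)$ has rank less than $\rho$, hence is zero. Thus $L_q=\alpha(q)$.

Let $q\in N_0$. Then $q\,Ta\in N$ for all $a$, which settles the case $\alpha=0$. Moreover
$$\alpha(q\,Ta)\,b\equiv q\,Ta\,Tb\equiv\alpha(q\,Tb)\,a\pmod N .$$
If $\rho\geq 2$ and $a\notin N$, choose $b$ independent of $a$ modulo $N$. We obtain $\alpha(q\,Ta)=0$.
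\end{proof}

\section{Noether's Theorem for Gorenstein curves}

A curve which is not generically planar can have positive dimensional families of subcurves, and then the proof of Lemma \ref{planar} does not apply. The following Clifford type inequality replaces it.

\begin{LEM}\label{clifford}
Let $C$ be 4-connected and let $I\subset V$ be a subspace with support $B\neq C$. Let $\Sigma\subset F_B$ be a finite dimensional subspace with $\Sigma\cdot I\subset V$. Then
$$\dim I+\dim\Sigma\leq\tfrac12\deg B .$$
\end{LEM}

\begin{proof}
We use induction on $\deg B$. If $\Sigma=0$, which includes the case $B=\emptyset$, the claim follows from Lemma \ref{hB}. Otherwise choose $\psi\in\Sigma\setminus\{0\}$ such that $I_0=\{w\in I:\psi w=0\}$ has maximal dimension. Since $I$ has support $B$, we have $I_0\neq I$. Let $B_0$ be the support of $I_0$, let $J\subset F_B$ be its ideal, and put $\Psi=\Sigma\cap J$. Then $\psi\in\Psi$, so $B_0\neq B$. The induction hypothesis, applied to $I_0$ and to $\Sigma/\Psi\subset F_{B_0}$, gives $\dim I_0+\dim\Sigma/\Psi\leq\frac12\deg B_0$. As $\deg J=\deg B-\deg B_0$, it remains to prove that
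\begin{equation}\label{step}
\dim I/I_0+\dim\Psi\leq\tfrac12\deg J .
\end{equation}

By maximality, every nonzero element of $\Psi$ has kernel exactly $I_0$ on $I$. So multiplication defines a morphism of projective spaces of lines
$$\mu\colon\proj(\Psi)\times\proj(I/I_0)\to\proj(V).$$
It is finite, because $\mu^*\Oh(1)$ is ample. Define a subcurve $D$ by $\Omega_D=\psi\,\Omega_B$. Then $X=\mu^{-1}\proj(W_D)$ has dimension at most $h_D-1$. The fibre of $X$ over $[w]\in\proj(I/I_0)$ is $\proj(\Psi_w)$, where
$$\Psi_w=\{\psi'\in\Psi:\psi'w\in W_D\}.$$
Every fibre contains $[\psi]$. Hence, for general $w\in I$,
$$\dim I/I_0+\dim\Psi_w\leq h_D+1 .$$

Fix such a $w$ and define a proper subcurve $Y$, with $D\subset Y\subset B$, by $\Omega_Y=\Omega_D+Jw$. Multiplication by $w$ embeds $\Psi/\Psi_w$ in $W_Y/W_D$. With Lemma \ref{hB} we obtain
$$\dim I/I_0+\dim\Psi\leq h_Y+1\leq\tfrac12\deg Y .$$
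Now $\deg\Omega_D=\deg(\psi F_B)$ by Matlis duality, and $\Omega_Y/\Omega_D$ is a quotient of $J/\psi F_B$. Therefore $\deg Y\leq\deg J$, which proves (\ref{step}).
\end{proof}

\begin{PROP}\label{nonconstant}
Let $C$ be 4-connected, or 3-connected and generically planar. Let $x,y$ be a regular pair, and let $T\colon U_x\to U_x$ lift a nonzero element of $Z(U_x)$. Then, for every component $\Gamma$, some element of $T(U_x)$ is nonconstant on $\Gamma$.
\end{PROP}

\begin{proof}
We first show that a 2-bracket $\gamma$ vanishing on $\Gamma$ is zero. For generically planar curves this is Lemma \ref{planar}. Suppose that $C$ is 4-connected and $\gamma\neq0$. By (\ref{cycle}),
\begin{equation}\label{two}
x\,\gamma(a,b)=a\,\gamma(x,b)-b\,\gamma(x,a).
\end{equation}
So the image $I$ of $\gamma(x,\cdot)\colon V\to V$ is nonzero, and its support $B$ is a proper subcurve. Let $N$ be the kernel of $\gamma(x,\cdot)$, and let $\Sigma$ be the image of $x^{-1}N$ in $F_B$. Then $\Sigma\cdot I\subset V$ by (\ref{two}), and $\dim\Sigma\geq\dim N-h_{B'}$. Lemmas \ref{clifford} and \ref{hB} give
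$$g=\dim I+\dim N\leq\tfrac12\deg B+h_{B'}\leq\tfrac12\deg B+\tfrac12\deg B'-1=g-2,$$
which is absurd.

Now suppose that all elements of $T(U_x)$ are constant on $\Gamma$. By Lemmas \ref{ident} and \ref{restr} and the first part, $T$ comes from a trivial bracket. So $T$ acts on $U_x/k$ as a nonzero scalar. But then $y/x$ is constant on $\Gamma$, which is impossible for a regular pair.
\end{proof}

\begin{TEO}\label{noether}
Let $C$ be a projective Gorenstein curve with $p_a(C)\geq 3$ which is not honestly hyperelliptic. Assume that $C$ is 4-connected, or that $C$ is 3-connected and generically planar. Then
$$\Sym^nH^0(C,\om_C)\to H^0(C,\om_C^{\otimes n})$$
is surjective for all $n\geq 0$.
\end{TEO}

\begin{proof}
Fix a regular pair $x,y$ and put $U=U_x$. If the theorem fails, then $Z(U)\neq k$ by Lemma \ref{ident}. Take $T$, $\rho$, $N$, $N_0$ as in Lemma \ref{minrank}.

Suppose $\rho\geq 2$. Then $N_0$ is a nonzero finite dimensional space stable under $T(U)$. Let $\Gamma$ be a component of the support of $xN_0$. For each $\phi\in T(U)$, the Cayley--Hamilton theorem gives a monic polynomial in $\phi$ which annihilates $N_0$, and therefore vanishes on $\Gamma$. So every such $\phi$ is constant on $\Gamma$. This contradicts Proposition \ref{nonconstant}.

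Hence $\rho=1$ and $T(U)=k\phi$. By Proposition \ref{nonconstant}, $\phi$ is nonconstant on every component, so nonzero polynomials in $\phi$ are units of $F$. Put
$$U_j=\{a\in U:\ \phi^ia\in U\text{ for }0\leq i\leq j\}.$$
The space $U_1$ contains the hyperplane $N$, and multiplication by $\phi$ embeds $U_j/U_{j+1}$ in $U_{j-1}/U_j$. Thus $\dim U_j\geq g-j$, and we can pick $w\neq 0$ in $U_{g-1}$. The sections $s_i=xw\phi^i$, for $0\leq i\leq g-1$, are linearly independent, so they are a basis of $V$. They satisfy $s_is_{j+1}=s_{i+1}s_j$, which are the equations of the rational normal curve of degree $g-1$. The canonical morphism therefore factors through a morphism $\pi\colon C\to\proj^1$ with $\pi^*\Oh(g-1)\cong\om_C$. Since $\om_C$ is ample of degree $2g-2$, the map $\pi$ is finite of degree 2. So $C$ is honestly hyperelliptic, a contradiction.
\end{proof}

The next example shows that 3-connectedness alone is not enough, even in embedding dimension three.

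\begin{EX}\label{threefold}
Let $\Gamma\subset\proj^2$ be a smooth cubic and let $\sG=T_{\proj^2}(-1)_{|\Gamma}$. The Euler sequence
$$0\to\Oh_\Gamma(-1)\to\Oh_\Gamma^{\oplus3}\to\sG\to 0$$
shows that $\sG$ is globally generated of rank 2, with $\det\sG=\Oh_\Gamma(1)$ and $H^0(\sG^*)=0$. Every invertible quotient of $\sG$ is thus globally generated and nontrivial, hence of degree at least 2. So $\sG$ is stable of degree 3. It follows that $h^0(\sG)=3$ and $h^0(\sG(1))=9$. Put
$$\sE_0=\Oh_\Gamma,\qquad\sE_1=\sG^*,\qquad\sE_2=\sG(-1)\cong\sG^*,\qquad\sE_3=\Oh_\Gamma(-1),$$
and identify $\sE_2$ with $\mathcal Hom(\sE_1,\sE_3)$. Let $c$ be a symmetric trilinear form on $\sE_1$ with values in $\sE_3$. Make $\Oh_C=\sE_0\oplus\dots\oplus\sE_3$ a graded commutative $\Oh_\Gamma$-algebra, using $(a,b)\mapsto c(a,b,\cdot)$ for $\sE_1\times\sE_1\to\sE_2$ and evaluation for $\sE_1\times\sE_2\to\sE_3$. The pairing into $\sE_3$ is perfect, so $C$ is Gorenstein with $\om_C\cong\Oh_C\otimes\Oh_\Gamma(1)$. We have $\chi(\Oh_C)=-9$, so $g=10$. The multiplicity is 6, so $C$ is not honestly hyperelliptic.

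\emph{The curve is 3-connected.} The ideal of a proper subcurve $B$ contains $\sE_3$ and consists of nilpotents. So $\Oh_B=\Oh_\Gamma\oplus\sQ$, where $\sQ$ is a locally free quotient of $\sE_1\oplus\sE_2$. This bundle is semistable of slope $-3/2$, hence
$$B\cdot B'=3(1+\rk\sQ)+2\deg\sQ\geq 3 .$$

\emph{Noether's Theorem fails.} The grading of $\Oh_C$ induces a grading by weight on $R$. In weight one, the map $V\otimes V\to R_2$ has the same image as
$$H^0(\Oh_\Gamma(1))\otimes H^0(\sG)\to H^0(\sG(1)).$$
Both spaces have dimension 9, and the Euler relation is a nonzero element of the kernel. So the map is not surjective.

\emph{For general $c$ the curve lies on a smooth threefold.} Tensor products of semistable bundles on an elliptic curve are semistable in every characteristic \cite{MR,RR}. The rank 4 bundle of symmetric trilinear forms is a subbundle of $\sG^{\otimes3}(-1)$, and both have slope $3/2$. So it is semistable of slope greater than 1, hence globally generated. In each fibre, the forms with $c(a,\cdot,\cdot)=0$ for some $a\neq0$ make up a closed cone of codimension 2. A general $c$ avoids these cones, and then $\sE_1$ generates the algebra $\Oh_C$. Thus $C$ embeds in the total space of $\sG$. Being Gorenstein of codimension 2, it is a local complete intersection.
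\end{EX}

The second example shows that Definition \ref{def}(i) has to include subcurves which are not generically Gorenstein.

\begin{EX}\label{weak}
Fix $m\geq 3$. Let $\Gamma$ be a smooth curve of genus $b$ and gonality at least $m$. Let $L$ be a line bundle of degree $d\gg0$, and let $M$ be the kernel of $H^0(L)\otimes\Oh_\Gamma\to L$. Put $\sL=\om_\Gamma\otimes L^{-1}$ and $\sE=M\oplus(M^*\otimes\sL)$. The hyperbolic form $\sE\times\sE\to\sL$ makes $\Oh_C=\Oh_\Gamma\oplus\sE\oplus\sL$ a graded Gorenstein algebra, with $\om_C\cong\Oh_C\otimes L$.

The proper generically Gorenstein subcurves are $\Gamma$ and the curves $B$ with $\Oh_B=\Oh_\Gamma\oplus\sQ$, where $\sQ$ is an invertible quotient of $\sE$. We have
$$\Gamma\cdot\Gamma'=d+2-2b,\qquad B\cdot B'=2(d+2-2b+\deg\sQ).$$
The bundle $M^*$ is globally generated and $H^0(M)=0$. So if $M^*\otimes\sL\to\sQ$ is nonzero, then $\deg\sQ\geq m+\deg\sL$ and $B\cdot B'\geq 2m$. Otherwise $\sQ$ is a quotient of $M$. By Mumford's theorem \cite{Mu}, $H^0(L)\otimes H^0(P)\to H^0(L\otimes P)$ is onto for every line bundle $P$ of degree $2b$, that is, $H^1(M\otimes P)=0$. Hence twists of $M$ by line bundles of degree $2b+1$ are globally generated, and $\deg\sQ\geq-2b-1$. So for large $d$ the curve $C$ is numerically $m$-connected in the sense of \cite{CFHR}. It is not honestly hyperelliptic, since its multiplicity exceeds 2.

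However, the cokernel of $V\otimes V\to R_2$ contains the cokernel of
$$H^0(L)\otimes H^0(M^*\otimes\om_\Gamma)\to H^0(M^*\otimes\om_\Gamma\otimes L).$$
Since $H^1(M^*\otimes\om_\Gamma)=0$, the latter is $H^1(M\otimes M^*\otimes\om_\Gamma)=\End(M)^*\neq0$.
\end{EX}

\section{Petri's Theorem for generically planar curves}\label{sec:petri}

Until the end of the proof of Theorem \ref{petri}, the curve $C$ is generically planar, essentially 4-connected and not honestly hyperelliptic, and $g\geq4$. By Theorem \ref{noether}, $C$ is embedded in $\proj^{g-1}$ with homogeneous coordinate ring $R$.

For a regular pair write $Z_{x,y}=Z(U_{x,y})\subset\End(A_1)$. This is a commutative algebra. Indeed, for $S,T\in Z_{x,y}$ and $a,b,c\in A_1$ we have
$$(STa)\,b\,c=a\,(Sb)(Tc)=(TSa)\,b\,c\quad\text{in }A_3 .$$
Since $A$ is Gorenstein and $A_2=A_1\cdot A_1$, this gives $ST=TS$. Then $(STa)b=(Ta)(Sb)=a(STb)$, so $ST\in Z_{x,y}$.

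\begin{LEM}\label{scalar}
Let $E$ be a subcurve with $h^0(\Oh_E)=1$ and $\deg E\geq2$. Let $T\in Z_{x,y}$, and suppose that every element of $\im T$ is represented by a section vanishing on $E$. Then $T$ is a scalar.
\end{LEM}

\begin{proof}
By Lemmas \ref{ident} and \ref{restr}, $T$ comes from a 3-bracket equivalent to one with values in $W_{E'}$. The latter is zero by Lemma \ref{planar}.
\end{proof}

\begin{PROP}\label{idempotent}
Let $e\in Z_{x,y}$ be an idempotent which has minimal rank among the nonzero elements of $Z_{x,y}$, and assume $e\neq1$. Then $e$ has rank one. Moreover there are a decomposition $V=\langle x,y\rangle\oplus k\phi\oplus Q$ and linear maps $u,v\colon Q\to Q$ and $c\colon Q\to k[x,y]_2$ with the following properties.
\begin{enumerate}
\item[(i)] The spaces $k\phi$ and $Q$ lift the image and the kernel of $e$, and
\begin{equation}\label{quadrics}
\phi\,q=x\,u(q)+y\,v(q)+c(q)\qquad\text{in }R_2,\text{ for all }q\in Q .
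\end{equation}
\item[(ii)] The form $\Delta=\det(\phi-xu-yv)\in k[x,y,\phi]$ is a product of linear factors $\phi-\ell$ with $\ell\in\langle x,y\rangle$. For each of them there is $q\in Q$ with $(\phi-\ell)q=c(q)\neq0$.
\end{enumerate}
\end{PROP}

\begin{proof}
Write $V=\langle x,y\rangle\oplus P\oplus Q$, where $P$ and $Q$ lift the image and the kernel of $e$. Every $S\in Z_{x,y}$ acts on $\im e$ as a scalar, because $(S-\lambda)e$ has smaller rank than $e$ for a suitable $\lambda\in k$. For $p\in P$ and $q\in Q$ we have $pq=(ep)q=p(eq)=0$ in $A_2$. As $R$ is free over $k[x,y]$, we can write uniquely
$$pq=x\,u(p,q)+y\,v(p,q)+c(p,q),$$
with $u(p,q),v(p,q)\in P\oplus Q$ and $c(p,q)\in k[x,y]_2$.

Reduce the identities $(pq)q'=(pq')q$ and $(pq)p'=(p'q)p$ modulo $(x,y)^2$. Since $(x,y)R/(x,y)^2R=xA\oplus yA$, we obtain
$$u(p,q)\,q'=u(p,q')\,q,\qquad u(p,q)\,p'=u(p',q)\,p\qquad\text{in }A_2,$$
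and the same for $v$. Recall that $PQ=0$ in $A_2$. The second identity then says that, for fixed $q$, the $P$-component of $u(\cdot,q)$, extended by zero on $Q$, belongs to $Z_{x,y}$. So it is a scalar $\lambda(q)$ on $P$. Likewise the $P$-component of $v(\cdot,q)$ is a scalar $\lambda'(q)$. Replacing each $q$ by $q-\lambda(q)x-\lambda'(q)y$, we may assume that $u$ and $v$ take values in $Q$. By the first identity, the maps $u(p,\cdot)$ and $v(p,\cdot)$, extended by zero on $P$, belong to $Z_{x,y}$. So they all commute.

Let $q\in Q$ be any common eigenvector of these maps. There is a linear map $\ell\colon P\to\langle x,y\rangle$ such that
\begin{equation}\label{eigen}
(p-\ell(p))\,q=c(p,q)\qquad\text{for all }p\in P .
\end{equation}
We claim that $c(\cdot,q)\neq0$. Otherwise all the sections $p-\ell(p)$ vanish on the support $D$ of $q$; in particular $D\neq C$. Let $E\subset D$ be minimal with $W_E\neq0$. Then $\deg E\geq3$ by Lemma \ref{hB}. Also $h^0(\Oh_E)=1$: a nonzero zero divisor of $H^0(\Oh_E)$ would multiply a nonzero element of $W_E$ into a nonzero one with smaller support. So $e$ is a scalar by Lemma \ref{scalar}, a contradiction.

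From (\ref{eigen}) we get $c(p,q)\,(p'-\ell(p'))=c(p',q)\,(p-\ell(p))$. If $p$ and $p'$ are linearly independent, they are part of a basis of $R$ over $k[x,y]$ together with $1$, and so $c(p,q)=0$. By the claim, $\dim P=1$. Writing $P=k\phi$ we obtain (i). Finally, the commuting maps $u$ and $v$ can be triangularized simultaneously, and each pair of joint eigenvalues has a common eigenvector. So (ii) follows from the claim.
\end{proof}

\begin{PROP}\label{rankone}
If $\sK_{g-3,1}\neq0$, then $Z_{x,y}$ contains an idempotent of rank one for a general regular pair $x,y$.
\end{PROP}

\begin{proof}
It suffices to find one such pair. Indeed, there is then a 3-bracket $\gamma$ for which the endomorphism $\gamma(x,y,\cdot)$ of $V/\langle x,y\rangle$ has a simple eigenvalue. Having a simple root is an open condition on monic polynomials, so the same holds for a general pair. The corresponding spectral projector is an idempotent of rank one in $Z_{x,y}$.

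Choose $x$ general, so that its zero scheme $H$ meets $C_{\red}$ transversally at general points. Multiplication by an idempotent $f\neq0,1$ of $H^0(\Oh_H)$ cannot preserve $V_{|H}$. Otherwise it would define a non scalar element of $Z(U_x)$, against Theorem \ref{noether}. There are finitely many such $f$, so for general $y$ the space $U=U_{x,y}$ contains none of them. Take $T$, $\rho$, $N$, $\alpha$, $N_0$ as in Lemma \ref{minrank}. On $U/k$ the map $T$ is not a scalar, and $T^2=\alpha(1)T$. If $\alpha(1)\neq0$ we conclude by Proposition \ref{idempotent}. So assume $\alpha(1)=0$.

Suppose first that $\rho=1$ and $\alpha\neq0$, and write $T(U)=k\phi$. Since $1\in N$, a general $q\in N$ is a unit with $\alpha(q)\neq0$. Choose $y'\in V$ with $y'_{|H}=qy$. Then $x,y'$ is a regular pair and $U'=U_{x,y'}=q^{-1}U$. The hyperplane $N'=q^{-1}N$ of $U'$ contains $1$, and $\phi N'\subset U'$. Moreover $\phi\notin N'$, because $\alpha(q)\neq0$. Let $\xi$ be the linear form on $U'$ with kernel $N'$ and $\xi(\phi)=1$. As $(\xi(b)a-\xi(a)b)\phi\in U'$ for all $a,b\in U'$, the map $a\mapsto\xi(a)\phi$ is an idempotent of rank one in $Z_{x,y'}$.

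It remains to exclude the case where $\rho\geq2$ or $\alpha=0$. Here $N_0$ contains $1$ and is stable under $T(U)$, so the algebra $\sA$ generated by $T(U)$ lies in $U$. By the choice of $y$ it is local. Hence every element of $\im T\subset U/k$ is represented by a nilpotent element of $\sA$. We claim that there is a subcurve $E$, with $h^0(\Oh_E)=1$ and $\deg E\geq2$, such that the nilpotent elements of $\sA$ vanish on $H\cap E$. A section which vanishes on $H\cap E$ is a constant multiple of $x$ on $E$. So the claim and Lemma \ref{scalar} imply that $T$ is a scalar, which is the required contradiction.

If $\deg C_{\red}\geq2$, take $E=C_{\red}$. Otherwise $C_{\red}$ is a line $\Gamma$, of multiplicity $n=2g-2$. Let $E$ be the subcurve defined by the square of the maximal ideal of $F$. Since $C$ is generically planar and $x$ is general, $H^0(\Oh_H)\cong k[t]/(t^n)$ and $H\cap E$ is defined by $t^2$. An element of $(t)\setminus(t^2)$ generates the whole algebra, whereas $\dim\sA\leq g-1<n$. So the nilpotent elements of $\sA$ vanish on $H\cap E$. Finally, suppose that $\sI_\Gamma/\sI_E$ had a nonzero section. Since $\sI_E\sI_\Gamma^{n-2}=0$, the $(n-1)$-th powers of its local lifts would glue to a nonzero nilpotent function on $C$. This is impossible, so $h^0(\Oh_E)=1$.
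\end{proof}

\begin{TEO}\label{petri}
Let $C$ be a generically planar, essentially 4-connected projective Gorenstein curve with $g=p_a(C)\geq4$ which is not honestly hyperelliptic. The ideal of the canonical model $C\subset\proj^{g-1}$ is generated by quadrics if and only if $C$ is not contained in an integral surface of degree $g-2$. If $C$ lies on such a surface, then the surface and $C$ lie on the same quadrics, and the ideal of $C$ is generated by quadrics and cubics.
\end{TEO}

\begin{proof}
An integral surface of degree $g-2$ containing $C$ is nondegenerate, hence of minimal degree. It imposes $3g-3=\dim R_2$ conditions on quadrics (see \cite{EH}). So every quadric through $C$ contains it. Generation by quadrics and cubics was noted in Section 2.

Conversely, assume that quadrics do not generate the ideal, so that $\sK_{g-3,1}\neq0$. Let $X$ be the intersection of the quadrics through $C$. Choose a general regular pair $x,y$. In particular $x$ and $y$ are linearly independent on every positive dimensional component of $X$. By Propositions \ref{rankone} and \ref{idempotent} we have $\phi$, $Q$ and $\Delta$ as in Proposition \ref{idempotent}.

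The point defined by $x$, $y$ and $Q$ lies on $X$. Indeed $\phi Q=0$ in $A_2$, so $\phi A_2=k\phi^3$, and $\phi^3\neq0$ because $A$ is Gorenstein. Multiplying by $\phi$, we see that no quadratic relation of $A$ involves the monomial $\phi^2$. Thus $X$ meets a general linear space of codimension 2. So it has an irreducible component $Y$, taken with its reduced structure, of dimension at least 2.

Nonzero forms in $x,y$ are non zero divisors in $R$, and they do not vanish identically on $Y$. The quadrics $(\phi-\ell)q-c(q)$ vanish on $C$ and on $Y$. Hence $\Delta$ is a non zero divisor in $R$ and does not vanish identically on $Y$. Where $\Delta\neq0$, the equations (\ref{quadrics}) can be solved for the coordinates in $Q$. There they define a scheme $Y^\circ$ isomorphic to an open subset of the plane with coordinates $x,y,\phi$. It contains a dense open subset of $Y$, so its closure is $Y$. It also contains the schematically dense open subscheme $\{\Delta\neq0\}$ of $C$. Therefore $Y$ is an integral surface containing $C$ as a subscheme, and it is nondegenerate.

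A general linear space of codimension 2 cuts $Y$ in $\deg Y$ distinct points, which span a $\proj^{g-3}$. These points lie on $X$, so they impose at most $\dim A_2=g-2$ conditions on quadrics. They already impose $g-2$ conditions on linear forms. The Hilbert function of a finite set increases strictly until it reaches the number of points. Hence $\deg Y=g-2$.
\end{proof}

For reduced curves the connectedness hypothesis is also necessary.

\begin{COR}\label{reduced}
Let $C$ be a reduced 3-connected projective Gorenstein curve with $g\geq4$ which is not honestly hyperelliptic. Its canonical ideal fails to be generated by quadrics if and only if at least one of the following holds:
\begin{enumerate}
\item[(i)] $C$ lies on an integral surface of degree $g-2$ in $\proj^{g-1}$;
\item[(ii)] there is a subcurve $B$ with $B\cdot B'=3$ such that neither $B$ nor $B'$ is a line.
\end{enumerate}
\end{COR}

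\begin{proof}
If (ii) fails, then $C$ is essentially 4-connected and Theorem \ref{petri} applies. Assume (ii). By (\ref{product}) the scheme $B\cap B'$ has length 3. Lemma \ref{hB} gives $h^0(\Oh_B)=h^0(\Oh_{B'})=1$, hence $h_B+h_{B'}=g-2$. Since $W_B\cap W_{B'}=0$, the space $W_B\oplus W_{B'}$ defines a line $L$ containing $B\cap B'$. Every quadric through $C$ contains $L$, so it suffices to show that $L\not\subset C$.

Suppose for instance that $L\subset B$. Then $L\cap B'=B\cap B'$, and the subcurve $E=L\cup B'$ satisfies
$$\deg E+2\chi(\Oh_E)=\deg B'+1+2(\chi(\Oh_{B'})+1-3)=0 .$$
By 3-connectedness $E=C$. So $B=L$, contrary to (ii).
\end{proof}

\begin{REM}\label{open}
The same argument applies to a non reduced, generically planar curve whenever the subcurves $B$ and $B'$ in (ii) have no common component. Thus, among generically planar 3-connected curves, quadratic generation is left undecided only when subcurves as in (ii) exist and each of them shares a component with its residual. An example is $C=2\Gamma$ on a smooth surface, with $\Gamma^2=3$ and $p_a(\Gamma)\geq 1$.
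\end{REM}

\begin{thebibliography}{99}

\bibitem{BB} E. Ballico, S. Brannetti, \emph{Notes on projective normality of reducible curves}, arXiv:1009.4883.

\bibitem{BE1} D. Bayer, D. Eisenbud, \emph{Graph curves}, Adv. Math. 86 (1991), 1--40.

\bibitem{BE2} D. Bayer, D. Eisenbud, \emph{Ribbons and their canonical embeddings}, Trans. Amer. Math. Soc. 347 (1995), 719--756.

\bibitem{BBKT} W. Buczy\'nska, J. Buczy\'nski, J. Kleppe, Z. Teitler, \emph{Apolarity and direct sum decomposability of polynomials}, Michigan Math. J. 64 (2015), 675--719.

\bibitem{CFHR} F. Catanese, M. Franciosi, K. Hulek, M. Reid, \emph{Embeddings of curves and surfaces}, Nagoya Math. J. 154 (1999), 185--220.

\bibitem{CFM} A. Contiero, L. Feital, R. V. Martins, \emph{Max Noether's theorem for integral curves}, J. Algebra 494 (2018), 111--136.

\bibitem{Do} O. Dodane, \emph{Th\'eor\`emes de Petri pour les courbes stables et d\'eg\'en\'erescence du syst\`eme d'\'equations du plongement canonique}, Th\`ese, Universit\'e de Strasbourg, 2009.

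\bibitem{Ei} D. Eisenbud, \emph{The Geometry of Syzygies}, Graduate Texts in Math. 229, Springer, 2005.

\bibitem{EH} D. Eisenbud, J. Harris, \emph{On varieties of minimal degree (a centennial account)}, Proc. Sympos. Pure Math. 46, Part 1 (1987), 3--13.

\bibitem{FGMS} L. Feital, N. Galdino, R. V. Martins, \'A. F. de Souza, \emph{On Enriques--Babbage Theorem for singular curves}, arXiv:2511.09874.

\bibitem{Fr} M. Franciosi, \emph{Clifford index for reduced curves}, arXiv:1805.10805.

\bibitem{FTcliff} M. Franciosi, E. Tenni, \emph{On Clifford's theorem for singular curves}, arXiv:1105.2253.

\bibitem{FT} M. Franciosi, E. Tenni, \emph{The canonical ring of a 3-connected curve}, Rend. Lincei Mat. Appl. 25 (2014), 37--51.

\bibitem{GM} E. M. Gagliardi, R. V. Martins, \emph{Max Noether Theorem for singular curves}, arXiv:2202.09349.

\bibitem{Gr1} M. Green, \emph{Koszul cohomology and the geometry of projective varieties}, J. Differential Geom. 19 (1984), 125--171.

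\bibitem{Gr2} M. Green, \emph{The Eisenbud--Koh--Stillman conjecture on linear syzygies}, Invent. Math. 136 (1999), 411--418.

\bibitem{Ha} D. K. Harrison, \emph{A Grothendieck ring of higher degree forms}, J. Algebra 35 (1975), 123--138.

\bibitem{HLX} X.-D. Hou, K. H. Leung, Q. Xiang, \emph{A generalization of an addition theorem of Kneser}, J. Number Theory 97 (2002), 1--9.

\bibitem{KM} S. L. Kleiman, R. V. Martins, \emph{The canonical model of a singular curve}, Geom. Dedicata 139 (2009), 139--166.

\bibitem{Koh} J. Koh, \emph{Remarks on high linear syzygy}, RIMS K\^oky\^uroku 1078 (1999).

\bibitem{MR} V. B. Mehta, A. Ramanathan, \emph{Homogeneous bundles in characteristic $p$}, in: Lecture Notes in Math. 997, Springer, 1983, 315--320.

\bibitem{Mu} D. Mumford, \emph{Varieties defined by quadratic equations}, in: Questions on Algebraic Varieties (C.I.M.E., Varenna, 1969), Cremonese, 1970, 29--100.

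\bibitem{RR} S. Ramanan, A. Ramanathan, \emph{Some remarks on the instability flag}, T\^ohoku Math. J. 36 (1984), 269--291.

\bibitem{Sch} F.-O. Schreyer, \emph{A standard basis approach to syzygies of canonical curves}, J. Reine Angew. Math. 421 (1991), 83--123.

\bibitem{Te} E. Tenni, \emph{Slope equalities for genus 5 surface fibrations}, arXiv:1006.3036.

\end{thebibliography}

\end{document}
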